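\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\hG}{\hat G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE\bfseries Low-energy sector of 10-dimensional Kaluza-Klein theory:
chiral Electro-Weak model and fermion masses from a compact extra-space\par}
\vspace*{1.5cm}
Claude. Autonomous unpublished manuscript

\vspace*{2cm}
\textbf{Abstract}
\end{center}
We show that the gauge and fermion sectors of the Electro-Weak model arise from the
dimensional reduction of the metric and of one free Majorana-Weyl spinor on
$V^{4}\times S^{1}\times S^{3}\times T^{2}$. The extra-space is smooth and compact,
and there are no torsion, elementary gauge fields or Higgs scalars. For suitable
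metrics the photon is exactly massless, $W$ and $Z$ correspond to nearly Killing
vectors, and the only fermions below an arbitrarily high scale are three chiral
generations. The $W$ and $Z$ masses, the Weinberg angle and all fermion mass
matrices, those of neutrinos included, can be prescribed. Corrections are of first
order in the ratio of the weak scale to the compactification one, and they conserve
the electric charge. Colour can be included in 18 dimensions, and neither 10 nor 18
can be lowered in this framework. The treatment is classical and the extra-space
metric is a prescribed background.
\end{titlepage}

\section{Introduction}
A geometrical unification of the fundamental interactions has to account for the
quantum numbers of fermions as well as for gauge bosons. The Kaluza-Klein (KK) scheme
obtains the bosons from the metric of a multidimensional space-time. Fermions are the
hard part, since they must be light with respect to the compactification scale and
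their weak couplings must be chiral.

Cianfrani and Montani \cite{CM} addressed this problem on
$V^4\times S^1\times S^3$. Their spinors solve an averaged Dirac equation up to terms
of order $\beta^{-1}$, where $\beta$ is a free parameter. Chirality is imposed by
assigning different profiles to left-handed and right-handed fields, and masses come
from an additional scalar. The neglected terms violate electric charge conservation
and make the photon massive, so that $\beta>10^{28}$ is needed.

If the full Dirac equation is kept, the Atiyah-Hirzebruch theorem \cite{AH} forbids
chiral couplings to the isometries of a smooth compact extra-space \cite{W83}. The
usual ways out are elementary gauge fields \cite{RSS} or non-compact spaces
\cite{We84}; the recent construction of one generation in \cite{Kr} uses both.
Baptista \cite{B23,B25,B26} proposed to keep pure gravity on a compact space and to
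associate $W$ and $Z$ with vectors which are only nearly Killing. This is the work
closest to ours. He showed, on $S^2$ and $T^2$, that generic non-Killing vectors couple
differently to the two chiralities. However, the weak interaction violates parity
maximally, and a small perturbation of a vector-like spectrum is expected to leave
mirror fermions near the $W$ mass. To our knowledge, no compact space has been shown
to give the Standard Model fermions and couplings in this way.

Here we prove that such spaces exist. We obtain every fermion multiplet allowed by the
unbroken group, with any mass matrix, and with mirror fermions as heavy as we wish
compared with $W$ and $Z$. Two ideas are borrowed from other fields. Zero modes are
produced by arguments of geometric control theory \cite{JS,Kre}. Mirrors are made heavy
by breaking the symmetry in a region which has little weight for gauge bosons, as
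Bhattacharya et al.\ \cite{BCMST} did for elementary gauge fields in a warped interval.

The paper is arranged as follows: in section 2 we recall the dimensional reduction and
state the result; in section 3 the Dirac equation is reduced to ordinary differential
equations; in section 4 we produce exact zero modes in prescribed representations; in
section 5 we show that a localized deformation of the metric controls their mass
matrix; in section 6 the symmetry is broken and the boson spectrum is found; in
section 7 we derive the light fermions and their couplings; in section 8 we show that
the hypotheses and the dimensions are optimal; section 9 contains concluding remarks.

\section{Spinors and massive bosons within the Kaluza-Klein framework}
Let $(K,g)$ be a closed spin manifold of dimension $n\equiv6$ mod $8$. We use the
reduction formulae of \cite{B23,B25}. Each divergence-free vector field $X$ on $K$
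carries a 4-dimensional vector boson, and the squared masses are the eigenvalues of
the form $q$ with respect to the form $p$, where
\begin{equation}
q(X)=\frac12\int_K|\mathcal L_Xg|^2,\qquad p(X)=\int_K g(X,X).\label{qp}
\end{equation}
A Majorana-Weyl spinor is expanded as $\Psi=\sum_i\lambda_i(x)\otimes\psi_i+c.c.$,
with $\lambda_i$ left-handed 4-spinors and $\psi_i$ an orthonormal basis of
positive-chirality spinors on $K$. The mass matrix and the coupling to the boson $X$ are
\begin{equation}
B(\psi_i,\psi_j)=\int_K(\psi_i,D\psi_j),\qquad
\langle\psi_i,\mathbb L_X\psi_j\rangle_{L^2}.\label{BL}
\end{equation}
Here $D$ is the Dirac operator of the Levi-Civita connection and $(\;,\;)$ is the
invariant bilinear pairing of the two chiralities. The form $B$ is symmetric, and its
singular values are the masses. The Kosmann derivative $\mathbb L_X$ is the sum of
$\nabla_X$ and of an algebraic term linear in $\nabla X$. For a Killing vector it
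generates the action of the isometry on spinors.

We treat two cases at once:
\begin{equation}
\begin{array}{lll}
G=SU(2)\times U(1), & G_0=U(1)_Q, & n=6,\\
G=SU(3)\times SU(2)\times U(1),\quad & G_0=SU(3)\times U(1)_Q,\quad & n=14.
\end{array}
\end{equation}
As usual $Q=T_3+Y$ and $6Y$ has integer eigenvalues. The Lie algebras are $\fg$ and
$\fg_0$. The extra-space is $K=G\times T^2$, on which $G$ acts by left translations;
in the first case $K=S^1\times S^3\times T^2$. A generator and its vector field are
denoted by the same letter.

\paragraph{Statement of the result}
{\itshape Let $R$ be a finite-dimensional unitary representation of $G$ which is
vector-like under $G_0$, i.e.\ which admits a non-degenerate $G_0$-invariant symmetric
bilinear form. Let $m$ be any $G_0$-invariant symmetric bilinear form on $R$. Fix
$M_W,M_Z>0$, $0<\theta_W<\pi/2$, and a scale $\Lambda$ greater than $M_W$, $M_Z$ and
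the singular values of $m$.

Then $K$ has a spin structure and a family of smooth metrics $g_s$, analytic in $s$,
such that $g_0$ is $G$-invariant with $p(T_3)/p(Y)=\tan^2\theta_W$, every $g_s$ is
$G_0$-invariant, and the following holds as $s\to0^+$.

(i) The vector modes of mass at most $s\Lambda$ are spanned by fields $X_s$, depending
linearly on $X\in\fg$, with $X_s=X+O(s)$ in the Sobolev space $H^1$. For $X\in\fg_0$
we have $X_s=X$ and the mass is zero. For $X=T_1,T_2$ the mass is $sM_W+O(s^2)$, and
for $X=T_3-\sin^2\theta_W\,Q$ it is $sM_Z+O(s^2)$.

(ii) The spinor modes of mass at most $s\Lambda$ span the image of a $G_0$-equivariant
isometry $\iota_s$ defined on $R$, and
\begin{equation}
B_s(\iota_sr,\iota_sr')=s\,m(r,r')+O(s^2).\label{res2}
\end{equation}

(iii) For $X\in\fg$ and $r\in R$ we have, in $L^2$,
\begin{equation}
\mathbb L_{X_s}\iota_sr=\iota_s(Xr)+O(s),\label{res3}
\end{equation}
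and the remainder vanishes for $X\in\fg_0$.}

\medskip
The physical metric is $s^2g_s$. This rescaling divides all masses by $s$ and leaves
$\mathbb L_X$ unchanged. Hence the masses tend to the prescribed ones, while $s$ is
proportional to the ratio of the weak scale to the compactification one. The constants
in the remainders depend on the data, $\Lambda$ included.

\section{Dirac equation on the extra-space}
We write $K=\hG\times S^1$ with $\hG=G\times U(1)$, whose dimension $d=n-1$ is 5 or 13.
Points are denoted by $(y,t)$, and $\varphi$ is the angle of the additional $U(1)$.
Let $e(t)=(e_1,\dots,e_d)$ be a loop of positively oriented left-invariant frames on
$\hG$ such that
\begin{equation}
\partial_te_a=S_{ab}(t)\,e_b,\qquad S_{ab}=S_{ba},\label{S}
\end{equation}
and let $h(t)$ be the metric for which $e(t)$ is orthonormal. We consider the
$\hG$-invariant metrics
\begin{equation}
g=N(t)^2dt^2+h(t),\qquad N>0.\label{g}
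\end{equation}
Symmetric matrices generate the Lie algebra $\mathfrak{gl}(d,\mathbb R)$, so every
matrix of positive determinant is a product of their exponentials. Thus any two
oriented frames are joined by a smooth path obeying (\ref{S}) and constant near its ends.

Spinors are referred to the frame $E_0=N^{-1}\partial_t$, $E_a=e_a$. We take them
antiperiodic in $\varphi$ and periodic otherwise. For any orthonormal frame with
$[E_A,E_B]=c_{ABC}E_C$, and Hermitian Dirac matrices $\Gamma^A$, the Koszul formula gives
\begin{equation}
D=\Gamma^A\Big(E_A+\frac12\,\mathrm{div}E_A\Big)-\frac18\,c_{ABC}\Gamma^{ABC}.\label{D}
\end{equation}
On the space $\Delta$ of positive-chirality spinors we put $\gamma^a=\Gamma^0\Gamma^a$,
so that $(\gamma^a)^2=-1$, and $\epsilon(u,v)=(u,\Gamma^0v)$. Since $d\equiv5$ mod $8$,
$\epsilon$ is antisymmetric and $\epsilon(\gamma^au,v)=\epsilon(u,\gamma^av)$.
Writing $\psi=(\det h)^{-1/4}u$, we get from (\ref{D})
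\begin{equation}
B(u,v)=\int\epsilon\big(u,(\partial_t+NA(e))v\big)\,dt\,dy,\qquad
\|u\|^2=\int N|u|^2dt\,dy,\label{B}
\end{equation}
where $dy$ is the Haar measure and
\begin{equation}
A(e)=\gamma^ae_a+\frac18\,c_{abc}\gamma^{abc}.\label{A}
\end{equation}

By the Peter-Weyl theorem, $u$ is a sum of terms $U(t)\,y^{-1}v$. Here $v$ belongs to
an irreducible representation $V$ of the double cover of $\hG$, whose charge $\nu_V$
along $\varphi$ is half-odd, and
\[
U(t)\in E_V=\mathrm{Hom}(V,\Delta)=\Delta\otimes V^*.
\]
The isometries act on $v$. The operator $A(e)$ acts on $U$, with $e_a$ replaced by its
matrix $\rho(e_a)$ on $V^*$, and it is traceless. The equation $D\psi=0$ becomes
\begin{equation}
\partial_tU=-N\,A(e)\,U.\label{ode}
\end{equation}
As $A(e)$ is skew with respect to $\int\epsilon\,dy$, the transfer matrices of
(\ref{ode}) on $E_V$ and $E_{V^*}$ are contragredient for the pairing induced by
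$\epsilon$. Let $H_V\subset E_V$ be the subspace fixed by the monodromy around the
loop. The space of zero modes is finite-dimensional, by ellipticity, and it reads
\begin{equation}
H=\bigoplus_{\nu_V>0}\big(V\otimes H_V\;\oplus\;V^*\otimes H_{V^*}\big),
\qquad \dim H_V=\dim H_{V^*}.\label{H}
\end{equation}
Equation (\ref{ode}) makes sense also where $N=0$. We shall use such paths as
auxiliary objects, since along them the frame moves while $U$ stays fixed.

\section{Geometrization of the fermion multiplets}
Let $F$ be a finite set of inequivalent representations $V$ with $\nu_V>0$. In this
section we find a metric (\ref{g}) for which $H_V=E_V$ for all $V\in F$. We regard
$A(e)$ and $\rho$ as acting on the direct sum over $F$, so that transfer matrices lie in
\[
\mathcal G_F=\prod_{V\in F}SL(E_V,\mathbb C).
\]

\paragraph{The algebra of the Dirac operators}
Let $\fl$ be the \emph{real} Lie algebra generated by all the $A(e)$. We prove that it
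is the whole Lie algebra of $\mathcal G_F$.

Replace $e_a$ with $\zeta_ae_a$, where $\zeta_a=\pm1$ and $\prod_a\zeta_a=1$. The terms
of (\ref{A}) are multiplied by $\zeta_a$ and by $\zeta_a\zeta_b\zeta_c$, which are
distinct non-trivial characters of the group of such signs. Therefore
\begin{equation}
\sum_\zeta A(\zeta e)=0,\label{sum}
\end{equation}
and the term containing each $\gamma^a$, or each $\gamma^{abc}$ with $a<b<c$, belongs
to $\fl$ separately. Now $e_a$ can be any non-zero $X\in\hg$, and $e_a,e_b,e_c$ can be
a standard basis of $\mathfrak{su}(2)$. With $\sigma^a=i\gamma^a$ we conclude that
\[
\gamma^a\otimes\rho(X)\in\fl,\qquad i\sigma^{abc}\otimes1\in\fl .
\]
Taking $X=\partial_\varphi$ gives $\sigma^a\otimes\nu\in\fl$, where $\nu$ is the
diagonal matrix of charges. For $a\neq b$,
\[
\big[[\sigma^a\otimes\nu^j,\sigma^b\otimes\nu],\sigma^b\otimes\nu\big]
=4\,\sigma^a\otimes\nu^{j+2}.
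\]
Since $\nu$ is positive, the identity is an odd real polynomial in $\nu$. Hence
$\sigma^a\otimes1\in\fl$.

Consider products of $j$ distinct $\sigma$'s. If $j$ is odd, the commutator with a
further $\sigma^a$ raises $j$ by one. If $j$ is even, so does the commutator with an
$i\sigma^{abc}$ sharing exactly one index with the product. We obtain in this way all
products with $1\le j\le d-1$, with coefficient $1$ for $j\equiv1,2$ and $i$ for
$j\equiv3,0$ mod $4$. But $d\equiv1$ mod $4$ and $\sigma^1\cdots\sigma^d=\pm1$, so each
product equals the complementary one up to a sign, and it occurs with both
coefficients. Thus $\fl$ contains $\fsl(\Delta,\mathbb C)\otimes1$.

This algebra is simple over the reals. Hence, if $\fl$ contains $\tau\otimes x$ for one
non-zero $\tau\in\fsl(\Delta,\mathbb C)$, it contains $\fsl(\Delta,\mathbb C)\otimes x$.
The matrices $x$ with this property form a complex vector space which contains $1$ and
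$\rho(\hg)$. It is closed under products, because
$[\tau_{12}\otimes x,\tau_{23}\otimes x']=\tau_{13}\otimes xx'$ for matrix units
$\tau_{ij}$. The $V$'s being irreducible and inequivalent, this space is
$\bigoplus_V\mathrm{End}\,V^*$. Finally, the elements $\tau_{ij}\otimes x$ with
$i\ne j$ generate $\bigoplus_V\fsl(E_V,\mathbb C)$, as claimed.

\paragraph{Transfer matrices}
Let $\mathcal S$ be the semigroup of the products
\begin{equation}
\exp\big(-l_jA(e^{(j)})\big)\cdots\exp\big(-l_1A(e^{(1)})\big),\qquad l_i>0.\label{prod}
\end{equation}
Each of them is the transfer matrix of a smooth path, on which $N=0$ while the frame
moves and $\int Ndt=l_i$ while it rests at $e^{(i)}$. We now follow \cite{JS,Kre}.

By (\ref{sum}), $A(e)$ is a sum of matrices $-A(\zeta e)$. The Trotter formula then
shows that the closure of $\mathcal S$ contains $\exp(lA(e))$ for both signs of $l$,
so $\mathcal S$ is dense in $\mathcal G_F$.

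Choose a product at which the map $(l_1,\dots,l_j)\mapsto(\ref{prod})$ has the largest
possible rank. Locally its image is a submanifold. Every right-invariant field $A(e)$
is tangent to it, for otherwise one more factor would increase the rank. Their
commutators are tangent too, so the submanifold is open. By density it contains a
point whose inverse lies in $\mathcal S$. Multiplying the two, we find that
\emph{the identity is a product (\ref{prod}) at which the dependence on the $l_i$ is a
submersion}. In particular $\mathcal S$ contains a neighbourhood of the identity in
a connected group, so
\begin{equation}
\mathcal S=\mathcal G_F.\label{control}
\end{equation}

\paragraph{Exact zero modes}
Take a loop $e(t)$ which rests successively at the frames of this product. We also let
it rest on a further interval $I$, whose left end is the base point. Outside $I$ we let
it pass through a finite list of additional frames, to be specified in section 6. Put
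\begin{equation}
N=\eta+\sum_il_i\chi_i(t),\label{N}
\end{equation}
where $\chi_i\ge0$ is smooth, has unit integral and is supported where the loop rests
at $e^{(i)}$. For $\eta=0$ the monodromy in $\mathcal G_F$ is the identity. By the
implicit function theorem the same holds for a small $\eta>0$ after a small change of
the $l_i$, and the dependence on the $l_i$ is still a submersion. We have thus a smooth
Riemannian metric with $H_V=E_V$ for all $V\in F$.

\section{Geometrization of the Yukawa couplings}
The role of the Higgs field is played by a deformation of the metric which depends on
one real function $\kappa(y,t)$. We declare orthonormal the frame
\begin{equation}
E_0=N^{-1}\partial_t,\qquad E_a=\exp(sk_a\kappa)\,e_a,\qquad
(k_a)=(1,-1,0,\dots,0).\label{def}
\end{equation}
The volume form does not change. For distinct indices, $c_{abc}$ is multiplied by
$\exp(s\kappa(k_a+k_b-k_c))$, while $Nc_{0ab}=\exp(s\kappa(k_a-k_b))S_{ab}$.
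Inserting this into (\ref{D}) and integrating by parts, we get
\begin{equation}
M_\kappa(u,v):=\frac{d}{ds}B_s(u,v)\Big|_{s=0}=\int\kappa\,T(u,v)\,dt\,dy,\label{M}
\end{equation}
where
\begin{align}
T(u,v)={}&\frac14\sum_{a,b}(k_a-k_b)S_{ab}\,\epsilon(u,\gamma^{ab}v)
+\frac N2\sum_ak_a\big[\epsilon(u,\gamma^ae_av)+\epsilon(v,\gamma^ae_au)\big]\nonumber\\
&+\frac N8\sum_{a,b,c}(k_a+k_b-k_c)\,c_{abc}\,\epsilon(u,\gamma^{abc}v).\label{T}
\end{align}
This is a case of the variation formula of \cite{BG}. We want the restriction of
$M_\kappa$ to $H$ to be as general as possible, which is a transversality property of
the kind studied in \cite{CdV}.

Let $F'\supset F$ be the finite set of all $V$, with $\nu_V>0$, which occur in $H$ for
the metric of section 4. On the complement of the corresponding isotypic components
and of their conjugates, $D:H^1\to L^2$ is bounded below. This is an open condition,
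so no further representation occurs in $H$ for nearby metrics (\ref{g}). We identify a
zero mode with its value at the base point, which lies in
\[
\mathcal E=\bigoplus_{V\in F'}\big(V\otimes E_V\oplus V^*\otimes E_{V^*}\big).
\]
Evolving these data along $I$, each $c\in\Sym^2\mathcal E$ gives a function $T_c(y,t)$.
Let $1_V\in E_V\otimes E_{V^*}$ be the canonical invariant element, and let
\begin{equation}
\mathcal Z=\bigoplus_{V\in F'}V\otimes V^*\otimes1_V\subset\Sym^2\mathcal E .
\end{equation}
Then $T_c=0$ for $c\in\mathcal Z$, since $\gamma^a$, $\gamma^{ab}$ and $\gamma^{abc}$
are traceless. We are going to arrange that there are no other relations.

\paragraph{An algebraic property}
Put $\ell(u,v)=\epsilon(u,\gamma^{12}v)|_{y=1}$. This form is symmetric, so it is a
linear function on $\Sym^2\mathcal E$, and it vanishes on $\mathcal Z$. We claim that
\begin{equation}
\mathrm{Re}\,\ell(\Phi c)=0\ \ \hbox{for all }\Phi\in\mathcal G_{F'}
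\quad\Longrightarrow\quad c\in\mathcal Z.\label{claim}
\end{equation}
Indeed, $\Sym^2\mathcal E$ is the sum of $\mathcal Z$ and of the following non-trivial
irreducible $\mathcal G_{F'}$-modules, where $V,V'$ run over $F'$ and its conjugate:
\[
\begin{array}{ll}
\hbox{module}&\hbox{multiplicity space}\\ \hline
E_V\otimes E_{V'}\quad(V'\neq V,V^*)\qquad&V\otimes V'\\
\Sym^2E_V&\Sym^2V\\
\wedge^2E_V&\wedge^2V\\
\hbox{traceless part of }E_V\otimes E_{V^*}\qquad&V\otimes V^* .
\end{array}
\]
The modules which occur are pairwise inequivalent. The only possible coincidence,
$\wedge^2E_V\simeq\wedge^2E_{V^*}$, requires $\dim E_V=4$, and then $\wedge^2V=0$.

We may assume that $c$ has no component along $\mathcal Z$. The holomorphic function
$\ell(\Phi c)$ has zero real part, so it is constant. The constant is its average over
the maximal compact subgroup, which is zero. Hence $\ell$ vanishes on the complex
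module generated by $c$. If $c\neq0$, this module contains one of the listed modules
tensored with some $z\neq0$ in its multiplicity space.

Take $U=\xi\otimes\alpha\in E_V$ and $U'=\xi\otimes\alpha'\in E_{V'}$, with
$\xi\in\Delta$. If $V'=V^*$, then $U\otimes U'$ is traceless because
$\epsilon(\xi,\xi)=0$. If $V'=V$, only its part with the symmetry of $z$ contributes.
In all cases we find
\[
0=\ell(z\otimes U\otimes U')=\epsilon(\xi,\gamma^{12}\xi)\;(\alpha\otimes\alpha')(z)
\]
for all $\xi,\alpha,\alpha'$. This is impossible, since
$\epsilon(\cdot,\gamma^{12}\cdot)$ is symmetric and non-degenerate. So (\ref{claim}) holds.

\paragraph{Choice of the metric on $I$}
By (\ref{claim}) there are $\Phi_1,\dots,\Phi_J\in\mathcal G_{F'}$ such that the
functions $\mathrm{Re}\,\ell(\Phi_ic)$ are real linear coordinates on
$\Sym^2\mathcal E/\mathcal Z$.

Using (\ref{control}) for $F'$, we build on the first half of $I$ a smooth path
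$(S_1,N_1)$, with $N_1\geq0$, whose transfer matrix equals $\Phi_i$ at some point $t_i$.
We require that $N_1(t_i)=0$ and that the only non-zero entries of $S_1(t_i)$ are
$S_{12}=S_{21}=1$. This is possible because the frame moves freely where $N_1=0$.
Then (\ref{T}) gives
\[
T_c(1,t_i)=\ell(\Phi_ic).
\]
We take $S_1=0$ near the ends and the midpoint of $I$, and we extend it as an odd
function about the midpoint. We extend $N_1\ge0$ so that $N_1=\eta$ near both ends.
Now consider on $I$ the family
\begin{equation}
S=\vartheta S_1,\qquad N=(1-\vartheta)\eta+\vartheta N_1 .
\end{equation}
Since $S$ is odd, the frame retraces its path and the loop closes for every
$\vartheta$. The determinant of the real linear map
$c\mapsto(\mathrm{Re}\,T_c(1,t_i))_i$ on $\Sym^2\mathcal E/\mathcal Z$ is analytic in
$\vartheta$, and it is non-zero at $\vartheta=1$. Hence it is non-zero for all small
$\vartheta>0$, where $N>0$. We fix such a value and restore the trivial monodromy in
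$\mathcal G_F$ by a small change of the $l_i$ in (\ref{N}). This does not affect $I$.

Suppose now that $c\in\Sym^2H$ satisfies $\mathrm{Re}\,M_\kappa(c)=0$ for all $\kappa$
supported in $\hG\times I$. Then $\mathrm{Re}\,T_c=0$ there, so $c\in\mathcal Z$.
By duality, we have obtained a metric (\ref{g}) with two properties:

\medskip
{\itshape (a) $H_V=E_V$ for every $V\in F$;

(b) every complex symmetric bilinear form on $H$ which vanishes on
$\mathcal Z\cap\Sym^2H$ equals $M_\kappa|_H$ for some real $\kappa$ supported in
$\hG\times I$.}

\medskip
The map $\kappa\mapsto M_\kappa|_H$ is $\hG$-equivariant, and functions with a finite
harmonic expansion on $\hG$ are dense. Thus we can fix a finite-dimensional invariant
space $\mathcal K$ of smooth functions supported in $\hG\times I$, which is mapped
isomorphically onto the forms in (b).

\section{The Higgs mechanism}
We decompose $R=\bigoplus_iR_i$ into irreducible parts, $i=1,2,\dots$, and we call
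$V_i$ the representation $R_i$ endowed with the charge $\nu=i-\frac12$. We apply the
previous sections to $F=\{V_i\}$.

The additional frames of section 4 are chosen so that the metrics $h(t)$ span all
left-invariant symmetric tensors, and so that
\[
w(t)=N\sqrt{\det h}\int_{\hG}\big[h(T_3,T_3)-\tan^2\theta_W\,h(Y,Y)\big]dy
\]
takes both signs outside $I$. For the latter it is enough to include two bi-invariant
metrics, with a very short and a very long hypercharge circle.

\paragraph{The symmetric metric}
Let $\chi_\pm\ge0$ be smooth functions supported outside $I$, with
$\int\chi_\pm w\,dt=\pm1$. For a small $\delta>0$ we put
\begin{equation}
g_0=f(t)^2g,\qquad
f^{n+2}=\delta^{n+2}+\Big(1-\delta^{n+2}\int w\,dt\Big)\chi_++\chi_- .\label{f}
\end{equation}
Then $f=\delta$ on $I$. Moreover $\int f^{n+2}w\,dt=0$, which means
$p(T_3)=\tan^2\theta_W\,p(Y)$.

The rescaling replaces $(e,N,S)$ with $(e/f,\,fN,\,S-\partial_t\log f)$. It leaves
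(\ref{ode}) and (\ref{T}) unchanged, in agreement with the conformal covariance of $D$
\cite{Hi}. Hence $H$ and $M_\kappa$ do not depend on $\delta$. The scalar product
$\int fN|u|^2$ on $H$ and the form $p$ on $\hg$ do depend on it, but both have positive
definite limits as $\delta\to0$, because neither a non-zero solution of (\ref{ode}) nor
a generator vanishes on a whole slice. On the other hand, the volume of $\hG\times I$
is $O(\delta^n)$. So a deformation supported there keeps its effect on fermions, while
its effect on bosons will turn out to be small.

For small $\delta$ the Killing algebra of $g_0$ is exactly $\hg$. To see this, let $N$
and $h$ refer to $g_0$ in this paragraph. A Killing vector $X$ preserves the harmonic
form $\omega=Ndt/\sqrt{\det h}$, so $\omega(X)$ is constant and $X$ annihilates
$|\omega|^2=1/\det h$. This function of $t$ is not constant, by (\ref{f}), hence
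$\omega(X)=0$ and $X$ is tangent to the slices. The Killing equation then says that $X$
is independent of $t$ and preserves every $h(t)$. It therefore preserves the square of
every left-invariant 1-form, and so every such form. Thus $X\in\hg$.

\paragraph{The fermion mass matrix}
Choose unit vectors $U_i\in H_{V_i}$ and $U_i'\in H_{V_i^*}$. They give an orthogonal
decomposition
\begin{equation}
H=R\;\oplus\;R^*\;\oplus\bigoplus_{V\in F'}
\big(V\otimes H'_V\oplus V^*\otimes H'_{V^*}\big),\label{split}
\end{equation}
where $R=\bigoplus_iV_i\otimes U_i$ and $R^*=\bigoplus_iV_i^*\otimes U'_i$. The primes
on $H_V$ and $H_{V^*}$ denote the orthogonal complements of the chosen vectors; for
$V\notin F$ nothing is removed. We define a $G_0$-invariant symmetric form $M$, block
diagonal for (\ref{split}), as follows.

On $R$ we take $m$. On the mirrors $R^*$ we take $2\Lambda$ times a $G_0$-invariant
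symmetric unitary matrix. Such a matrix is the polar part of the conjugate of the form
assumed in the statement. Finally we pair $V\otimes H'_V$ with $V^*\otimes H'_{V^*}$
through $2\Lambda$ times the product of the canonical pairing and a unitary matrix
$\Omega_V$.

Only the last blocks can fail to vanish on $\mathcal Z\cap\Sym^2H$, and only when
$H_V=E_V$. In that case $\dim H'_V\geq3$, and the condition is
$\mathrm{tr}(\Omega_VC)=0$ for a given matrix $C$. We choose orthonormal bases of the
two spaces in which $C$ is diagonal, and we take a cyclic permutation for $\Omega_V$.

By (b), $M=M_{\kappa_1}|_H$ for a unique $\kappa_1\in\mathcal K$, which is
$G_0$-invariant. On $H=R\oplus R^\perp$ we have
\begin{equation}
M^\dagger M=m^\dagger m\oplus4\Lambda^2 .\label{MM}
\end{equation}
As the scalar product on $H$ has a positive definite limit, $M$ and $\kappa_1$ stay
bounded for $\delta\to0$.

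\paragraph{Boson masses}
Let $g_s$ be the deformation (\ref{def}) of $g_0$ by any function $\kappa$. Its
derivative $\dot g_\kappa$ at $s=0$ satisfies $|\dot g_\kappa|^2=8\kappa^2$, and
$\mathcal L_X\dot g_\kappa=\dot g_{X\kappa}$ for $X\in\hg$.

The space $\mathcal X$ of divergence-free $H^1$ vector fields does not depend on $s$.
By Korn's inequality $q_s+p_s$ is coercive on it, so $(q_s+p_s)^{-1}p_s$ is an analytic
family of compact operators on $\mathcal X$. By analytic perturbation theory \cite{Ka},
exactly $d$ masses tend to zero with $s$, and the others stay bounded away from zero.
The corresponding modes are spanned by fields $\tilde X=X+sX'+O(s^2)$, $X\in\hg$, for which
\[
\mathcal L_{\tilde X}g_s=s\,(\dot g_{X\kappa}+\mathcal L_{X'}g_0)+O(s^2).
\]
So their squared masses are $O(s^2)$, and the eigenvalue equation gives
$q_s(\tilde X,X'')=O(s^2)$ for every $X''\in\mathcal X$. At order $s$ this says that
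$\dot g_{X\kappa}+\mathcal L_{X'}g_0$ is orthogonal to the closed space of all
$\mathcal L_{X''}g_0$. Calling $\Pi$ the projection on the orthogonal complement of
this space, we obtain
\begin{equation}
q_s(\tilde X)=s^2b_\kappa(X)+O(s^3),\qquad
b_\kappa(X)=\frac12\|\Pi\dot g_{X\kappa}\|^2\le4\int_K(X\kappa)^2 .\label{b}
\end{equation}
In particular
\begin{equation}
b_{\kappa_1}=O(\delta^n).\label{small}
\end{equation}

The form $p$ is Ad-invariant on $\hg$. By the value of $p(T_3)/p(Y)$, the vector
$T_3-\sin^2\theta_W\,Q$ is orthogonal to $Q$. Let $b$ be the form whose eigenvalues
with respect to $p$ are $0$ on $\fg_0$, $M_W^2$ on $T_1,T_2$, $M_Z^2$ on
$T_3-\sin^2\theta_W\,Q$, and $4\Lambda^2$ on the line orthogonal to $\fg$. On
$\hg/\fg_0$ it has a positive definite limit as $\delta\to0$. By (\ref{small}) we can
\emph{fix} $\delta$ so small that $b-b_{\kappa_1}$ is positive definite on $\hg/\fg_0$.
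It remains to supply this difference without changing $M$.

We first write it as the mass term of an ordinary Higgs multiplet. Let
$X=x_aT_a+x_YY+x_\varphi\partial_\varphi$, modulo colour. By $G_0$-invariance,
\[
(b-b_{\kappa_1})(X)=a\,(x_1^2+x_2^2)+b'(x_Y-x_3,x_\varphi),
\]
with $a>0$ and $b'$ positive definite. In the multiplet of isospin $j$, hypercharge $j$
and charge $\nu=\mu j$, the electrically neutral vector $v$ of length $1/j$ gives
\[
|Xv|^2=\frac{x_1^2+x_2^2}{2j}+(x_Y-x_3+\mu x_\varphi)^2 .
\]
Being interior to the cone of non-negative forms, $b'$ is a positive combination of
three squares of the last kind with rational $\mu$. We take $j$ a large integer such
that the three $\mu j$ are integers. The missing part of $a$ is then positive, and it
is supplied by the neutral component of a real triplet. Thus there are a real
orthogonal representation $\mathcal W$ of $\hG$ and a $G_0$-invariant
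$v\in\mathcal W$ such that $(b-b_{\kappa_1})(X)=|Xv|^2$.

Next we realize $\mathcal W$ by deformations of the metric. Consider the smooth real
functions $\kappa$ with a finite harmonic expansion on $\hG$, such that
$M_\kappa|_H=0$ and $\Pi\dot g_\kappa$ is orthogonal to $\dot g_{\kappa'}$ for all
$\kappa'\in\mathcal K$. These are finitely many conditions, and they define an
invariant space. Owing to the dependence on $t$, each real irreducible representation
of $\hG$ still occurs in it infinitely many times.

In each isotypic component, the functions with $\Pi\dot g_\kappa=0$ form a
finite-dimensional space. In fact, for such a function
$\dot g_\kappa=\mathcal L_{X''}g_0$, where $X''$ can be taken in the same isotypic
component. The condition $\dot g_\kappa(\partial_t,\cdot)=0$ is then a finite system of
linear homogeneous first-order ordinary differential equations, which determines $X''$
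from its value on one slice.

Consequently $\mathcal W$ embeds equivariantly into our space of functions,
isometrically for the squared norm $\frac12\|\Pi\dot g_\kappa\|^2$. Let $\kappa_2$ be
the image of $v$. The function $\kappa=\kappa_1+\kappa_2$ is $G_0$-invariant and it satisfies
\begin{equation}
M_\kappa|_H=M,\qquad b_\kappa=b_{\kappa_1}+b_{\kappa_2}=b.\label{final}
\end{equation}
This function defines the family $g_s$ of the statement.

The vectors of $\fg_0$ are Killing for every $s$. The $G_0$ symmetry keeps the two
charged modes degenerate and separates them from the neutral ones. In the neutral
colourless sector the eigenvalues $0$, $M_Z^2$, $4\Lambda^2$ of $b$ are simple, so the
eigenvectors change by $O(s)$. Therefore (\ref{b}) and (\ref{final}) prove (i).

\section{The Electro-Weak model and its corrections}
The operators $D_s$ form an analytic elliptic family on a fixed Hilbert space. Let
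$P_s$ be the projector on the eigenvalues of $D_s^\dagger D_s$ which tend to zero with
$s$; the other eigenvalues stay bounded away from zero. By \cite{Ka} and elliptic
regularity, $P_su=u+O(s)$ in $C^1$ for $u\in H$. Since $B_0(u,\cdot)=0$ for $u\in H$,
equation (\ref{final}) gives
\begin{equation}
B_s(P_su,P_sv)=sM(u,v)+O(s^2).
\end{equation}
Hence the squared masses in the range of $P_s$ are the eigenvalues of a Hermitian
matrix $s^2(M^\dagger M+O(s))$. By (\ref{MM}), $\Lambda^2$ lies in a gap of
$M^\dagger M$, and the spectral subspace below this gap is $R$. So the modes of mass at
most $s\Lambda$ span a space within $O(s)$ of $R$. The polar part of the projection of
$R$ on this space is a $G_0$-equivariant isometry $\iota_s$, with $\iota_sr=r+O(s)$ in
$C^1$. This proves (ii).

The frame $(E_0,e_a)$ is invariant, so at $s=0$ the operator $\mathbb L_X$ acts on $R$
by the given representation. Moreover $\mathbb L_X\psi$ is bilinear in $X$ and $\psi$,
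it is continuous from $H^1\times C^1$ to $L^2$, and it depends smoothly on $s$ through
the metric. The estimates on $X_s$ and $\iota_s$ then give (\ref{res3}). For
$X\in\fg_0$ there is no remainder, by equivariance. This proves (iii) and completes the
proof of the statement.

\paragraph{Three generations and neutrino mass}
In terms of left-handed fields, take
\begin{equation}
R=3\times\big[(3,2)_{1/6}\oplus(\bar3,1)_{-2/3}\oplus(\bar3,1)_{1/3}
\oplus(1,2)_{-1/2}\oplus(1,1)_{1}\big],\label{SM}
\end{equation}
with any number of additional singlets $(1,1)_0$. In ten dimensions colour is just a
multiplicity. This representation is vector-like under $G_0$, so the statement applies.
By (\ref{res3}), up to $O(s)$ the $W$ couples only to the left-handed doublets and the
$Z$ couples to $T_3-\sin^2\theta_W\,Q$. We are free to choose $M_W=M_Z\cos\theta_W$.

The form $m$ contains arbitrary complex mass matrices for quarks and charged leptons,
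and arbitrary Dirac and Majorana terms for neutrinos. Hence any masses, mixing angles
and CP-violating phases are reproduced as $s\to0$, with or without light right-handed
neutrinos.

\paragraph{Non standard couplings}
The remainder in (\ref{res3}) is estimated in $L^2$. It therefore bounds both the
corrections to the $W$ and $Z$ vertexes and the transitions from light fermions to the
whole heavy tower. The reduction also contains a Pauli term, given by Clifford
multiplication by $X_s$ \cite{B26}, whose coefficient is $O(s)$ in the physical metric
$s^2g_s$. All these terms are $G_0$-invariant. Thus the photon mass and the decay
$n\to p\,\nu\bar\nu$, which set the bounds on $\beta$ in \cite{CM}, are absent for every $s$.

\section{Chirality and the number of dimensions}
\paragraph{The hypothesis on $R$ is necessary}
On any closed spin extra-space on which $G_0$ acts isometrically and non-trivially, the
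zero modes form a self-conjugate representation of $G_0$ \cite{AH,W83}. Each massive
level is self-conjugate too, since $B$ is non-degenerate on it. As $G_0$ has no
quaternionic irreducible representations, the light modes are vector-like under $G_0$.
So our construction gives every multiplet which the unbroken group allows.

\paragraph{The dimensions are minimal}
The classical counting of \cite{CS,We83,W83} does not need Killing vectors (see also
\cite{B26}). For any $n$, charge conjugation on $K$ is an antiunitary map which
commutes with $D^2$ and with every $\mathbb L_X$.

If $n\not\equiv2$ mod $4$, it preserves each irreducible spinor bundle. The eigenvalues
of $i\mathbb L_X$, projected on the left-handed fields below any mass, are then
symmetric about zero. If $n\equiv2$ mod $8$, it exchanges the two chiralities and there
are no Majorana-Weyl spinors. A Weyl spinor then gives two equivalent sets of
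left-handed fields, so all multiplicities are even.

In (\ref{SM}) the value $Y=1$ occurs three times and $Y=-1$ does not occur. Such a
spectrum cannot even be approximated in either case, and $n\equiv6$ mod $8$ is needed.
In particular, the full Dirac equation cannot give the Electro-Weak model in the eight
dimensions of \cite{CM}, and ten is the least possible number. If
$SU(3)\times SU(2)\times U(1)$ is to act on $K$ with finite kernel, then $n\geq7$
\cite{W81}. Hence $n\geq14$, and eighteen is the least number with colour.

\paragraph{The symmetric metric must depend on $\Lambda$}
Fix a $G$-invariant $g_0$. For any volume-preserving variation $\dot g$, the
first-order mass matrix $M$ on $H$ is an integral of $\dot g$ against smooth tensors
\cite{BG}, and it vanishes when $\dot g$ is a Lie derivative of $g_0$. By equivariance,
$\|X\cdot M\|\le C\|\Pi\mathcal L_X\dot g\|$ for $X\in\fg$. If (i) holds, $M$ therefore
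differs from its $G$-average by at most $C'\max(M_W,M_Z)$, where $C'$ depends only on
$g_0$. If (ii) and (iii) hold with a chiral $R$, then $R^\perp\subset H$ is not
self-conjugate, so the average is degenerate on it. Hence some additional fermion has
mass at most $C'\max(M_W,M_Z)$. This is why perturbing a fixed symmetric space cannot
decouple the mirrors, and why the rescaling (\ref{f}) has to come first.

\section{Conclusions}
We have shown that a smooth compact extra-space, with no field other than the metric
and one free spinor, can reproduce the gauge bosons and the chiral fermions of the
Electro-Weak model together with their masses. Zero modes in the required
representations have been obtained from the monodromy of the Dirac equation. Their
mirrors, which the Atiyah-Hirzebruch theorem imposes, have been lifted by a deformation
confined to a region of small volume. The result holds in the least possible number of
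dimensions, ten without colour and eighteen with it.

This is an existence result, and it has three limits. First, as in \cite{CM,B25}, the
extra-space metric is prescribed. Indeed $g_0$ cannot be an Einstein metric, since with
non-Abelian isometries it would have positive scalar curvature and no zero modes. We
provide no dynamics which selects or stabilizes it, and so no masses for the scalar
modes, the physical Higgs boson among them. Second, the low-energy parameters are
fitted rather than predicted, and we have not estimated the constants in the $O(s)$
terms. Third, the analysis is classical. Mirrors far above the weak scale couple
strongly to longitudinal $W$ and $Z$ bosons, as also happens in \cite{BCMST}, and their
quantum effects require a separate study.

\end{document}
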